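# Harmonic Maps into Non-Compact Symmetric Spaces at the Boundary of the Iwasawa Big Cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loop group construction of harmonic maps from a Riemann surface into a symmetric space $G/K$ of non-compact type stops where the holomorphic frame leaves the Iwasawa big cell. We determine how this happens, for every $G/K$ and every holomorphic frame. The boundary of the regular region consists of analytic arcs and has no isolated points. Outside a discrete set, these arcs lie in finitely many small cells, which are in bijection with the non-zero nilpotent orbits of $G$. For each orbit we solve the singular Björling problem by an explicit potential, and we show that every boundary arc is obtained in this way. A reflection principle at infinity characterizes the resulting maps without loop groups.

## 1. Introduction

The method of Dorfmeister, Pedit and Wu (DPW) [DPW] obtains a harmonic map into $G/K$ from a holomorphic map $\hat\Phi$ into a loop group, by an Iwasawa decomposition. For non-compact $G$ this decomposition exists only on an open set, the *big cell*, whose complement is a union of infinitely many small cells. Brander [B] singled out this failure as an obstacle to global applications of the method, and analysed it for $G=SU_{1,1}$. Here we treat all symmetric spaces of non-compact type, with no genericity assumption.

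### 1.1. Singularities of spacelike CMC surfaces

Harmonic maps into the hyperbolic plane arise as Gauss maps of spacelike constant mean curvature (CMC) surfaces in Lorentz–Minkowski space. Brander, Rossman and Schmitt [BRS] showed that such a surface has finite singularities on the first small cell $\mathcal P_1$ and diverges on the second, $\mathcal P_2$. Brander [B] introduced a *singular frame*, which stays finite along a curve in $\mathcal P_1$, and used it to solve the singular Björling problem. Our singular frames and potentials generalize his.

For other groups the cells have been studied as orbits (see [DW, CY]). Solutions of Hitchin's equations in rank two which blow up along curves were constructed by Heller and Heller [HH]. To our knowledge, it was not known in general which cells can bound a harmonic map, or how the map behaves there.

### 1.2. Nahm poles and nilpotent orbits

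Poles with $\mathfrak{sl}_2$ residues, and the associated Slodowy slices, are familiar from Nahm's ordinary differential equations [Hi, Bi]. In gauge theory such poles are *imposed* as boundary conditions, and we borrow the computation of their indicial roots from that setting [MW]. In our problem they turn out to be forced.

The resulting description resembles Schmid's $SL_2$-orbit theorem [Sc] and the relation between nilpotent orbits and boundary strata of period domains [KP]. Daniel [D] interprets the big cell as a period domain and discusses orbit theorems at punctures. The degenerations considered here take place along real curves instead.

### 1.3. Results of this article

Let $\Sigma^\circ$ be the set on which $\hat\Phi$ lies in the big cell, and let $f:\Sigma^\circ\to G/K$ be the harmonic map. Theorem 3.4 shows that $\partial\Sigma^\circ$ is a locally finite union of analytic arcs, which we call *walls*, and that all corners of $\Sigma^\circ$ have angle at most $\pi$. The main results are the following.

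**Classification (Theorem 5.1).** Outside a discrete set, each wall lies in a small cell $\mathcal P_{\mathcal O}$ attached to a unique non-zero nilpotent orbit $\mathcal O\subset\mathfrak g$. If the wall is $\{y=0\}$ in a conformal coordinate, then
$$
f(x+iy)=g(x,y)\,y^{H/2}\cdot o,\qquad y>0. \tag{1.1}
$$
Here $o$ is the base point of $G/K$, $H$ is the neutral element of an $\mathfrak{sl}_2$-triple for $\mathcal O$, and the $G$-valued map $g$ is real analytic across the wall.

**The singular Björling problem (Theorem 4.3).** Every non-zero nilpotent orbit occurs. Up to a gauge action, the germs of harmonic maps along a wall of type $\mathcal O$ correspond bijectively to real analytic curves in an explicit finite-dimensional vector space.

**Reflection at infinity (Theorem 6.1).** Let $g_0(x)$ be a real analytic curve in $G$ satisfying a tangency condition determined by $\mathcal O$. Any harmonic map on a half-disc which is asymptotic to $g_0(x)y^{H/2}\cdot o$ has a holomorphic frame that continues across the real axis. It therefore has the form (1.1), so its boundary expansion converges and contains no logarithms.

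The algebra $\mathfrak{su}_{1,1}$ has two non-zero nilpotent orbits, and they give $\mathcal P_1$ and $\mathcal P_2$. For $SL(n,\mathbb C)/SU(n)$, that is, for Hitchin's equations in rank $n$, the wall types are the partitions of $n$ other than $(1,\dots,1)$. Section 5.2 shows that an irreducible $G/K$ has at most two generic wall types. It also extends the distinction between finite and infinite singularities to all Hermitian $G/K$.

### 1.4. Open questions

At the discrete exceptional set we prove only the bound on angles, and we do not classify the cells that occur there. We also do not treat walls between two open cells that both correspond to indefinite symmetric spaces. Our a priori estimate uses the definiteness of the metric.

## 2. Background material

As in [B], loop-valued objects usually carry a hat, and removing the hat means evaluation at $\lambda=1$. We write $\lambda=e^{it}$.

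### 2.1. The loop group formulation

Let $G^{\mathbb C}\subset SL(n,\mathbb C)$ be a connected complex semisimple group, stable under complex conjugation and transposition. Let $G$ be its group of real matrices. Let $K\subset G$ and $K^{\mathbb C}=K\exp(i\mathfrak k)\subset G^{\mathbb C}$ be the fixed groups of $\sigma(g)=(g^\top)^{-1}$, and write $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Every symmetric space of non-compact type is such a $G/K$. We use the norm $|Y|^2=\operatorname{tr}YY^*$.

All loops satisfy $\sum(1+|k|)|\gamma_k|<\infty$, where $\gamma_k$ are the Fourier coefficients. Let $\mathcal U^{\mathbb C}$ be the group of *twisted* loops in $G^{\mathbb C}$, those with $\gamma(-\lambda)=\sigma\gamma(\lambda)$. Let $\mathcal U$ be the subgroup of loops in $G$, and $\mathcal U^{\mathbb C}_+$ the subgroup of loops that extend holomorphically to the unit disc. Their Lie algebras satisfy $\mathfrak u^{\mathbb C}=\mathfrak u+\mathfrak u_+^{\mathbb C}$. Hence the big cell
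$$\mathcal B=\mathcal U\cdot\mathcal U_+^{\mathbb C}$$
is open, and the two factors can locally be chosen real analytically. They are unique up to $\mathcal U\cap\mathcal U_+^{\mathbb C}=K$.

Let $f=F\cdot o$, and write $F^{-1}dF=(A_1+P_1)dx+(A_2+P_2)dy$ with $A_i\in\mathfrak k$ and $P_i\in\mathfrak p$. The map $f$ is harmonic if and only if
$$
\partial_xP_1+\partial_yP_2+[A_1,P_1]+[A_2,P_2]=0. \tag{2.1}
$$
Equivalently, $F$ locally extends to an *extended frame* $\hat F$, with values in $\mathcal U$, such that
$$
\hat F^{-1}d\hat F=(A_1+\cos t\,P_1-\sin t\,P_2)\,dx+(A_2+\sin t\,P_1+\cos t\,P_2)\,dy. \tag{2.2}
$$
The coefficient of $\lambda^{-1}$ in (2.2) is $\phi\,dz$, where $\phi=\frac12(P_1-iP_2)$.

A *holomorphic extended frame* is a holomorphic map $\hat\Phi:\Sigma\to\mathcal U^{\mathbb C}$ with
$$\hat\Phi^{-1}d\hat\Phi=(\lambda^{-1}\xi_{-1}+\xi_0+\cdots)\,dz.$$
On $\Sigma^\circ=\hat\Phi^{-1}(\mathcal B)$ we factor $\hat\Phi=\hat F\hat B$. Then $\hat F$ is an extended frame of a harmonic map $f$ [DPW], and $\phi=B_0\xi_{-1}B_0^{-1}$, where $B_0=\hat B|_{\lambda=0}$.

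### 2.2. Nilpotent orbits

Call $E\in\mathfrak g\setminus\{0\}$ *normalized* if $H=[E,E^\top]$ satisfies $[H,E]=2E$. The triple $(E,H,E^\top)$ then defines a homomorphism $\rho:SL(2,\mathbb C)\to G^{\mathbb C}$. Put
$$
\kappa=\tfrac12(E-E^\top),\quad p_1=\tfrac12(E+E^\top),\quad p_2=\tfrac12H,\quad h=2i\kappa,\quad X_\pm=p_1\pm ip_2 .
$$
Then $[\kappa,p_1]=p_2$, $[\kappa,p_2]=-p_1$, $[p_1,p_2]=-\kappa$ and $[h,X_\pm]=\pm2X_\pm$. We use the Kostant–Sekiguchi correspondence in the following form ([KR, Se]; see [CM, Chapter 9]).

> **(KS)** There are finitely many non-zero nilpotent $G$-orbits in $\mathfrak g$. The normalized elements of each form exactly one $K$-orbit. This orbit is determined by the $K^{\mathbb C}$-conjugacy class of $h$, and also by that of $X_-$.

Decompose $\mathfrak g=\bigoplus_j\mathfrak g_{(j)}$, $j\in\{0,\frac12,1,\dots\}$, where $\mathfrak g_{(j)}$ is the sum of the irreducible $\mathfrak{sl}_2$-submodules of dimension $2j+1$. Each summand is $\sigma$-invariant. By the Clebsch–Gordan rule,
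$$
[\mathfrak g_{(j_1)},\mathfrak g_{(j_2)}]\subset\bigoplus\{\mathfrak g_{(j)}:\ j_1+j_2-j\in\mathbb Z_{\ge0}\}. \tag{2.3}
$$
Let $\mathfrak z_j=\mathfrak g_{(j)}\cap\ker\operatorname{ad}E^\top$. This is the subspace of $\mathfrak g_{(j)}$ of $H$-weight $-2j$.

### 2.3. The small cell attached to an orbit

Set $R=e^{-t\kappa}=\lambda^{h/2}$ and $\hat\rho(\mathbf m)=R\rho(\mathbf m)R^{-1}$. Since $\operatorname{Ad}_R$ fixes $h$ and multiplies $X_\pm$ by $\lambda^{\pm1}$, the map $\hat\rho$ is a homomorphism $SL(2,\mathbb C)\to\mathcal U^{\mathbb C}$. It takes $SL(2,\mathbb R)$ into $\mathcal U$.

Let $SL(2,\mathbb C)$ act by Möbius transformations. The stabilizer of $i$ has Lie algebra $\mathbb Ch+\mathbb CX_+$, so
$$
\mathbf m(i)=i\quad\Longrightarrow\quad\hat\rho(\mathbf m)\in\mathcal U_+^{\mathbb C}. \tag{2.4}
$$
We shall use the matrices
$$
\mathbf n_w=\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad
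\mathbf a_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\mathbf c=\frac12\begin{pmatrix}1&-i\\-i&3\end{pmatrix}.
$$
Note that $\mathbf c(i)=0$. For the orbit $\mathcal O$ of $E$, define
$$
\hat S(y)=\hat\rho(\mathbf a_y)=R\,y^{H/2}R^{-1},\qquad
\omega=\hat\rho(\mathbf c)=\exp(-i\lambda^{-1}X_-),\qquad
\mathcal P_{\mathcal O}=\mathcal U\,\omega\,\mathcal U_+^{\mathbb C}.
$$
By (KS), this cell depends only on $\mathcal O$. For $SU_{1,1}\cong SL(2,\mathbb R)$, the two choices of $\omega$ are the loops $\omega_1,\omega_2$ of [B], up to conjugation by $K$.

**Lemma 2.1.** *The cells $\mathcal P_{\mathcal O}$ are distinct from each other and from $\mathcal B$. Each is an immersed submanifold of finite real codimension. The codimension is at least $\dim_{\mathbb C}\mathfrak p_{\le-2}$, where $\mathfrak p_{\le -2}\subset\mathfrak p^{\mathbb C}$ is the sum of the spaces of $h$-weight at most $-2$.*

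*Proof.* Let a bar denote pointwise conjugation on the circle. The matrix $\mathbf c^{-1}\bar{\mathbf c}$ takes $-i$ to $i$. It is therefore the product of $\mathbf m=\operatorname{diag}(i,-i)$ and a matrix fixing $-i$. Since $\hat\rho(\mathbf m)=\lambda^h\rho(\mathbf m)$, we obtain
$$
\omega^{-1}\bar\omega=\lambda^hb_-, \tag{2.5}
$$
where $b_-$ extends holomorphically, with values in $G^{\mathbb C}$, to $1<|\lambda|\le\infty$.

Let $\mathcal H_+$ and $\mathcal H_-$ be the spaces of $\mathbb C^n$-valued loops involving only non-negative, respectively non-positive, powers of $\lambda$. For $\gamma\in\mathcal U^{\mathbb C}$ put
$$
V^k(\gamma)=\{v|_{\lambda=0}:\ v\in\mathcal H_+,\ \lambda^k\bar\gamma^{-1}\gamma v\in\mathcal H_-\}.
$$
Then $V^k(\hat F\gamma\hat B)=B_0^{-1}V^k(\gamma)$ for $\hat F\in\mathcal U$ and $\hat B\in\mathcal U^{\mathbb C}_+$. By (2.5), $V^k(\omega)=\bigoplus_{m\ge k}\ker(h-m)$. The same formula holds for $\gamma=I$, with $h=0$.

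Thus, if two cells coincide, then after conjugation by $K^{\mathbb C}$ their elements $h,h'$ define the same filtration. In that case $h'-h$ lies in the sum $\mathfrak n$ of the positive $h$-weight spaces of $\mathfrak k^{\mathbb C}$. Since $\operatorname{Ad}(\exp\mathfrak n)h=h+\mathfrak n$, the first claim follows from (KS).

The right-translated tangent space of the orbit at $\omega$ is $\mathfrak u+W$, where $W=\operatorname{Ad}_\omega\mathfrak u_+^{\mathbb C}$. Taking imaginary parts identifies $\mathfrak u^{\mathbb C}/(\mathfrak u+W)$ with the real points of $\mathfrak u^{\mathbb C}/(W+\bar W)$.

Apply $\operatorname{Ad}_{\omega^{-1}}$ and (2.5). The last quotient then has a basis of twisted monomials $\lambda^mY$, with $Y$ of $h$-weight $k$ and $k<m<0$. It is finite-dimensional and contains $\lambda^{-1}\mathfrak p_{\le-2}$. Similarly $W\cap\bar W$ is finite-dimensional, so the constant rank theorem applies to the orbit map. ∎

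## 3. The shape of the singular set

In this section $\hat\Phi$ is any holomorphic extended frame, and $e=|\phi|^2$ in a local coordinate. The first lemma is a form of Simpson's estimate [Si].

**Lemma 3.1.** *Suppose that $\Sigma^\circ$ contains the disc $|z|\le r\le1$, and that the eigenvalues of $\xi_{-1}$ are bounded by $\Lambda$ there. Then $e(0)\le C(n,\Lambda)/r^2$.*

*Proof.* Let $\nabla$ be the connection defined by $A_1,A_2$. Flatness of (2.2) gives $\nabla_{\bar z}\phi=0$ and $\nabla_{\bar z}\nabla_z\phi=[[\phi,\phi^*],\phi]$. If $\mu_i$ are the eigenvalues of $\phi$, Henrici's inequality [He] states that $|\phi|^2-\sum|\mu_i|^2\le C_n|[\phi,\phi^*]|$. Hence, where $e>0$,
$$
\partial_z\partial_{\bar z}\log e\ \ge\ \frac{|[\phi,\phi^*]|^2}{e}\ \ge\ c\,\frac{(e-n\Lambda^2)_+^2}{e}. \tag{3.1}
$$
At a positive maximum of $e\,(r^2-|z|^2)^2$, the left side is at most $2r^2/(r^2-|z|^2)^2$. So this maximum is at most $Cr^2$. ∎

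**Lemma 3.2.** *If a path in $\Sigma^\circ$ converges to $z_0\in\Sigma$, and its image under $f$ has finite length, then $z_0\in\Sigma^\circ$.*

*Proof.* Along the path, choose $\hat F$ so that the $\mathfrak k$-part of $F^{-1}dF$ vanishes. Then $\hat F^{-1}d\hat F$ is integrable in the norm of $\mathfrak u$. So $\hat F$ converges in $\mathcal U$, and $\hat B=\hat F^{-1}\hat\Phi$ converges in $\mathcal U_+^{\mathbb C}$. ∎

We represent $f$ by the positive symmetric matrix $\mathbf f=FF^\top\in\exp\mathfrak p$.

**Lemma 3.3.** *Near any $z_0\in\partial\Sigma^\circ$ there is a complex-valued real analytic function $\tau\not\equiv0$ such that $\Sigma^\circ$ is a union of components of $\{\tau\ne0\}$, and $\tau^2\mathbf f$ extends real analytically.*

*Proof.* Let $T$ be the Toeplitz operator on $\mathcal H_+$ with symbol $\overline{\hat\Phi}^{-1}\hat\Phi$. It is Fredholm and depends real analytically on $z$. On $\Sigma^\circ$ the symbol equals $\overline{\hat B}^{-1}\hat B$. So $T$ is invertible there and, applying $T^{-1}$ to each column,
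$$
\hat Y:=T^{-1}I=\hat B^{-1}\overline{B_0}.
$$
In particular $T$ has index zero near $z_0$.

Split off the kernel and cokernel of $T(z_0)$, and let $\tau$ be the determinant of the Schur complement. Then $T$ is invertible exactly where $\tau\neq0$, and $\tau T^{-1}$ is analytic. Since $\overline{B_0}$ is a complex orthogonal matrix, $\mathbf f=(\Phi Y)(\Phi Y)^\top$. So $\tau^2\mathbf f$ is analytic.

It remains to show that $\Sigma^\circ$ is closed in $\{\tau\ne0\}$. Normalize $B_0\in\exp(i\mathfrak k)$. Then $\hat Y|_{\lambda=0}=B_0^{-2}$ is positive Hermitian with determinant one. Along a sequence in $\Sigma^\circ$ that converges in $\{\tau\neq0\}$, the loop $\hat Y$ converges. Hence so do $B_0$, $\hat B$ and $\hat F$, and the limit point lies in $\Sigma^\circ$. ∎

Near $z_0$, the zero set of $\tau$ consists of $z_0$ and finitely many analytic arcs issuing from it, each with a limiting tangent. These arcs divide a punctured neighbourhood of $z_0$ into sectors.

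**Theorem 3.4.** *Every sector contained in $\Sigma^\circ$ has angle at most $\pi$. In particular, $\partial\Sigma^\circ$ has no isolated points.*

*Proof.* Take $z_0=0$ and suppose otherwise. By Lemma 3.1, $e\le C|z|^{-2}$ near $0$ on a straight sector in $\Sigma^\circ$ of angle greater than $\pi$. By Lemma 3.2, $e$ is not identically zero there.

By Lemma 3.3, $e$ is a quotient of real analytic functions. Let $e_0$ be the quotient of their leading homogeneous parts, and let $k$ be its degree. Off finitely many rays, $r^{-k}e(rz)\to e_0(z)$ smoothly as $r\to0$. The upper bound gives $k\ge-2$. If $k\ge-1$, some ray has image of finite length, contrary to Lemma 3.2. Hence $e_0=a(\arg z)/|z|^2$.

The function $a$ is a non-zero, $\pi$-periodic, rational trigonometric function. It is bounded and non-negative on an interval longer than $\pi$, so it is analytic on $\mathbb R$ and has a positive maximum. Rescaling (3.1) gives $\frac14(\log a)''\ge ca$ wherever $a>0$. This is impossible at the maximum. ∎

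## 4. Prescribing walls: the singular Björling problem

Fix a normalized element $E$ and an open interval $J\subset\mathbb R$.

### 4.1. Singular potentials

Let $\mathcal V$ be the finite-dimensional real vector space of functions $u(t)=\sum_ju_j(t)$ such that

* $u_j(t)\in\mathfrak z_j$ is a linear combination of the $e^{imt}$ with $m=-j-1,-j,\dots,j+1$;
* the Laurent polynomial $\operatorname{Ad}_Ru$ is twisted, and so lies in $\mathfrak u$.

*Björling data* are a real analytic map $u:J\to\mathcal V$. Extend $u$ holomorphically, and define the *singular potential*
$$
\hat\xi_\omega=\operatorname{Ad}_R\big(E+u(z)\big)\,dz. \tag{4.1}
$$
Let $\hat\Phi_\omega$ solve $\hat\Phi_\omega^{-1}d\hat\Phi_\omega=\hat\xi_\omega$, with values in $\mathcal U$ along $J$. Put $\hat\Phi_u=\hat\Phi_\omega\,\omega$.

For $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$ the data are three real functions, and (4.1) involves the powers $\lambda^{-3},\dots,\lambda^3$, as in [B].

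From now on, $O(y^a)$ denotes a function that extends holomorphically in $x$ to a complex disc independent of $y$, and is bounded there by $Cy^a$. By Cauchy's estimate, its $x$-derivative is again $O(y^a)$ on a smaller disc. We say that a frame $F$, defined for small $y>0$, *has a pole of type $E$* if, for some $\delta\in(0,1]$,
$$
F^{-1}dF=\frac{E\,dx+\frac12H\,dy}{y}+O(y^{\delta-1}). \tag{4.2}
$$

**Proposition 4.1.** *The map $\hat\Phi_u$ is a holomorphic extended frame, and $\hat\Phi_u(J)\subset\mathcal P_{\mathcal O}$. Near $J$, it lies in $\mathcal B$ for $y>0$. Its harmonic map $f_u$ has an extended frame*
$$
\hat F=\hat\Phi_\omega(x)\,\hat S(y)\,\hat U(x,\sqrt y), \tag{4.3}
$$
*where $\hat U(x,s)=I+O(s^2)$ is real analytic. The frame $F$ has a pole of type $E$.*

*Proof.* We have $\hat\Phi_u^{-1}\partial_z\hat\Phi_u=\operatorname{Ad}_R\operatorname{Ad}_{\rho(\mathbf c)^{-1}}(E+u)$. The contribution of $E$ has order at least $-1$ in $\lambda$. As $\mathbf c(i)=0$, the element $\operatorname{Ad}_{\rho(\mathbf c)^{-1}}E^\top$ is a multiple of $X_+$. So $\operatorname{Ad}_{\rho(\mathbf c)^{-1}}\mathfrak z_j$ has $h$-weight $2j$, and $\operatorname{Ad}_R$ multiplies it by $\lambda^j$. Thus $u_j$ also contributes order at least $-1$. The inclusion $\hat\Phi_u(J)\subset\mathcal P_{\mathcal O}$ holds by definition.

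Put $y=s^2$ and $\hat\Psi(x,s,w)=\hat S^{-1}\hat\Phi_\omega(x)^{-1}\hat\Phi_\omega(x+yw)\hat S$. Then
$$
\hat\Psi^{-1}\partial_w\hat\Psi=\operatorname{Ad}_R\Big(E+\sum_js^{2j+2}u_j(x+s^2w)\Big),\qquad\hat\Psi|_{w=0}=I .
$$
So $\hat\Psi$ is analytic at $s=0$, and $\hat\Psi=\hat\rho(\mathbf n_w)+O(s^2)$. Now
$$
\hat\Phi_u(x+iy)=\hat\Phi_\omega(x)\hat S\cdot\big[\hat\Psi(x,s,i)\hat\rho(\mathbf n_{-i})\big]\cdot\hat\rho(\mathbf n_i\mathbf a_y^{-1}\mathbf c).
$$
The last factor lies in $\mathcal U_+^{\mathbb C}$ by (2.4). The bracket is $I+O(s^2)$, so it has an analytic Iwasawa factorization, with real factor $\hat U=I+O(s^2)$. This proves (4.3). Differentiating (4.3) gives (4.2) with $\delta=1$, and with an error term that is analytic in $(x,s)$. ∎

### 4.2. Every pole comes from a singular potential

**Proposition 4.2.** *Let $\hat F$ be an extended frame such that $F$ has a pole of type $E$ near $x_0\in J$. Then there are Björling data $u$ near $x_0$, and a choice of $\hat\Phi_\omega$, such that $\hat\Phi_u\in\hat F\,\mathcal U_+^{\mathbb C}$ for $y>0$.*

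*Proof.* **Step 1: the gauge.** Since $A_2=O(y^{\delta-1})$, the equation $\partial_yk=-A_2k$ has a unique solution $k=I+O(y^\delta)$. It is $K$-valued for real $x$. Replacing $\hat F$ by $\hat Fk$ preserves (4.2) and makes $A_2=0$. Flatness and (2.1) become
$$
\partial_yA_1=[P_1,P_2],\qquad\partial_yP_1=\partial_xP_2+[A_1,P_2],\qquad\partial_yP_2=-\partial_xP_1-[A_1,P_1].
$$
Write $(A_1,P_1,P_2)=(\kappa,p_1,p_2)/y+w$. Then
$$
\partial_yw=y^{-1}\mathcal Iw+\mathcal D\,\partial_xw+\mathcal N(w,w). \tag{4.4}
$$
Here $\mathcal I$ and $\mathcal D$ are constant linear maps preserving the decomposition $w=\sum w_j$, with $w_j\in\mathfrak g_{(j)}^3$. The bilinear map $\mathcal N$ consists of Lie brackets.

**Step 2: the eigenvalues of $\mathcal I$.** Use the variables $(A_1,iP_1,iP_2)$. The triple $(\ell_1,\ell_2,\ell_3)=(\kappa,ip_1,ip_2)$ satisfies $[\ell_1,\ell_2]=\ell_3$ and its cyclic permutations. We have $\mathcal I=-\sum_a\operatorname{ad}\ell_a\otimes L_a$, where $L_a$ are the standard generators of $\mathfrak{so}_3$ on $\mathbb C^3$.

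Comparing Casimir operators shows that $\mathcal I$ acts on the spin $l$ part of $\mathfrak g_{(j)}\otimes\mathbb C^3$ as the scalar $\frac12\big(l(l+1)-j(j+1)-2\big)$. Since $l\in\{j+1,j,j-1\}$, the map $\mathcal I$ is diagonalizable on the space of the $w_j$, with eigenvalues among $j$, $-1$ and $-j-1$.

**Step 3: decay.** We claim that
$$
w_j=y^jw_j^0(x)+O(y^{j+\delta/2}), \tag{4.5}
$$
with $w_j^0$ real analytic.

Suppose that $w_j=O(y^{\min(j,a)})$ for all $j$, where $a\ge\delta-1$. This holds for $a=\delta-1$. By (2.3), the $j$-component of the last two terms of (4.4) is $O(y^{\min(j,a)+\delta-1})$. It is therefore $O(y^{b-1})$ for some $b\ne j$ with $b\ge\min(j,a)+\delta/2$. The component $v$ of $w_j$ with eigenvalue $\mu$ satisfies
$$\partial_y(y^{-\mu}v)=O(y^{b-\mu-1}).$$

* If $\mu\le-1$, then $y^{-\mu}v\to0$. Integration from $0$ gives $v=O(y^b)$.
* If $\mu=j>b$, integration from a fixed positive $y$ gives $v=O(y^b)$.
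* If $\mu=j<b$, then $v=y^jv^0(x)+O(y^b)$, with $v^0$ holomorphic.

So $a$ may be replaced by $a+\delta/2$. After finitely many steps $a$ exceeds every $j$, and one more step gives (4.5).

**Step 4: the limit frame.** Put $\hat F_\omega=\hat F\hat S^{-1}$. Let $\hat w$ be the one-form obtained by inserting $w$ into (2.2). Then
$$
\hat F_\omega^{-1}d\hat F_\omega=\operatorname{Ad}_R\big(E\,dx+\operatorname{Ad}_{y^{H/2}}\operatorname{Ad}_{R^{-1}}\hat w\big). \tag{4.6}
$$
On $\mathfrak g_{(j)}$, the operator $y^j\operatorname{Ad}_{y^{H/2}}$ is polynomial in $y$. At $y=0$ it is the projection onto $\mathfrak z_j$. By (4.5), the form (4.6) converges uniformly as $y\to0$.

The $dx$-component tends to $\operatorname{Ad}_R(E+u)$, with $u_j\in\mathfrak z_j$ real analytic in $x$. The frequencies of $\operatorname{Ad}_{R^{-1}}$ on $\mathfrak g_{(j)}$ are $-j,\dots,j$, and those of $\hat w$ are $0,\pm1$. The limit is twisted. Hence $u$ takes values in $\mathcal V$. It follows that $\hat F_\omega$ extends continuously to $y=0$, where it equals a solution $\hat\Phi_\omega$ for the potential (4.1).

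**Step 5: identification.** Consider $\hat D=\hat\Phi_u^{-1}\hat F_\omega\,\hat\rho(\mathbf n_{iy}\mathbf c)$, which tends to $I$ as $y\to0$. Both $\mathbf n_{iy}\mathbf c$ and $\mathbf a_y$ take $i$ to $iy$. So $\hat D\in\hat\Phi_u^{-1}\hat F\,\mathcal U_+^{\mathbb C}$ by (2.4), and hence $\hat D^{-1}\partial_{\bar z}\hat D\in\mathfrak u_+^{\mathbb C}$.

For small $y$, take the Birkhoff factorization $\hat D=\hat D_-\hat D_+$ with $\hat D_-|_{\lambda=\infty}=I$. The loop $\hat D_-^{-1}\partial_{\bar z}\hat D_-$ lies in $\mathfrak u_+^{\mathbb C}$ and involves only negative powers of $\lambda$, so it vanishes. Thus $\hat D_-$ is holomorphic in $z$, with boundary value $I$ on an interval. Hence $\hat D_-\equiv I$. ∎

### 4.3. Solution of the Björling problem

A *singular frame* for $f$ along $J$ is a real analytic $\mathcal U$-valued map $\hat F_\omega$, defined on a full neighbourhood of $J$, such that $\hat F_\omega\hat S$ is an extended frame of $f$ for $y>0$.

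**Theorem 4.3.** *Let $u:J\to\mathcal V$ be real analytic.*

1. *The harmonic map $f_u$ has a singular frame whose Maurer–Cartan form along $J$ is $\operatorname{Ad}_R(E+u)\,dx$. In particular $f_u$ has the form (1.1), with $g=F_\omega$.*
2. *As a germ along $J$, and up to the action of $G$, it is the only harmonic map with this property.*
3. *The germs $f_u$ and $f_{\tilde u}$ are $G$-congruent if and only if $\tilde u=\operatorname{Ad}_{k^{-1}}u+k^{-1}k'$, where $k$ is a real analytic map from $J$ to the centralizer of $E$ in $K$.*

*Proof.* (1) Apply the proof of Proposition 4.2 to the frame (4.3). The gauge $k=I+O(y)$ and the function $w$ are now convergent power series in $\sqrt y$.

We claim that only exponents in $j+\mathbb Z$ occur in $w_j$. Otherwise, let $b\ge0$ be the least exception over all $j$. By minimality and (2.3), the last two terms of (4.4) contribute nothing to the $j$-component in order $y^{b-1}$. So $b$ is an eigenvalue of $\mathcal I$ on that component, contrary to Step 2.

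Together with (4.5), this shows that $y^{-j}w_j$ is analytic in $(x,y)$. So the form (4.6) is analytic across $J$, and hence so is $\hat F_\omega=\hat Fk\hat S^{-1}$.

We must still check that the data $\tilde u$ produced in Step 4 equal $u$. Put $\nu=R^{-1}\hat\Phi_\omega(x)^{-1}\hat F_\omega R$. Then $y^{-H/2}\nu\,y^{H/2}=R^{-1}\hat UkR$ tends to $I$. Hence $\nu(x,0)=I+Y$, where $Y\in\mathfrak{gl}_n$ has only negative $H$-weights. Differentiation along $J$ gives
$$
\tilde u-u=[E,Y]+uY-Y\tilde u+\partial_xY .
$$
Suppose that $Y\not\equiv0$, and let $Y_{-m}$ be its non-zero component of highest weight. Comparing terms of weight $2-m$ gives
$$[E,Y_{-m}]\in\ker\operatorname{ad}E^\top\cap\operatorname{im}\operatorname{ad}E=0.$$
This is impossible, because $\operatorname{ad}E$ is injective on negative weights. So $Y=0$ and $\tilde u=u$.

(2) Step 5 applies to any such singular frame.

(3) Suppose the maps are congruent. Up to a constant left factor, the two extended frames constructed in (1) differ by right multiplication by a $K$-valued map $k$. Both have $A_2=0$, so $k$ depends only on $x$. Both satisfy (4.2), so $k$ centralizes $E$, and therefore also $E^\top$ and $H$. The singular frames then differ by $k$, which gives the formula. Conversely, if the formula holds, then $\hat\Phi_{\tilde u}=\hat\Phi_u\,k(z)$ for suitable initial values, and $k(z)\in K^{\mathbb C}\subset\mathcal U_+^{\mathbb C}$. ∎

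## 5. Identifying the type of a wall

### 5.1. The classification

**Theorem 5.1.** *Let $\hat\Phi:\Sigma\to\mathcal U^{\mathbb C}$ be any holomorphic extended frame. Outside a closed discrete set, $\partial\Sigma^\circ$ is a smooth analytic curve, and the following holds near each of its points. Choose a conformal coordinate in which the curve is an interval $J\subset\mathbb R$ and $\{y>0\}\subset\Sigma^\circ$. Then:*

1. *$\hat\Phi(J)\subset\mathcal P_{\mathcal O}$ for a unique non-zero nilpotent orbit $\mathcal O$.*
2. *$\hat\Phi=\hat\Phi_u\hat B$, for some Björling data $u$ of type $\mathcal O$ and some holomorphic map $\hat B$ into $\mathcal U_+^{\mathbb C}$. In particular $f=f_u$ has the form (1.1).*

*Every non-zero nilpotent orbit occurs for some $\hat\Phi$.*

*Proof.* The last statement is Proposition 4.1, and the uniqueness of $\mathcal O$ is Lemma 2.1. By Proposition 4.2 and the identity theorem, it remains to find a frame of $f$ with a pole.

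**Step 1: the exceptional set.** Fix $z_0\in\partial\Sigma^\circ$ and complexify $(x,y)$ near it. By Lemma 3.3, the characteristic polynomial of $\tau^2\mathbf f$ has holomorphic coefficients. Let $D\not\equiv0$ be the discriminant of its square-free part.

The reduced complex curve $\{\tau D=0\}$ is smooth in a punctured neighbourhood of $z_0$. At every other nearby point of $\partial\Sigma^\circ$, it therefore coincides with the complexified wall. We prove the theorem at such points, which shows that the exceptional set is closed and discrete. So assume that $\{\tau D=0\}=\{y=0\}$.

**Step 2: a frame with Laurent expansions.** For a suitable $N$, the distinct eigenvalues of $\tau^2\mathbf f$ are holomorphic functions of $(x,s)$, where $s=y^{1/N}$. Since $\det\mathbf f=1$, they can vanish only on $\{s=0\}$. The same holds for their differences. Hence the distinct eigenvalues $\mu_i$ of $\mathbf f$, and their differences, are powers of $s$ times non-vanishing holomorphic functions.

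The spectral projections $\Pi_i=\prod_{j\ne i}(\mathbf f-\mu_j)/(\mu_i-\mu_j)$ therefore have at most poles along $s=0$. They are orthogonal projections for real $x$ and $s>0$, so they are bounded there, and hence holomorphic. Thus
$$
\tfrac12\log\mathbf f=M(x,s)\log y+Q(x,s),
$$
where $M$ and $Q$ are analytic and commute, and $M$ has constant rational eigenvalues.

The left side lies in $\mathfrak p$, and $\log s$ is not meromorphic. So $M$ and $Q$ lie in $\mathfrak p$. Only finitely many $K$-orbits in $\mathfrak p$ have given eigenvalues. Hence $M=\operatorname{Ad}_kM_0$, with $M_0$ constant and $k(x,s)\in K$ analytic. Then
$$
F=g\,y^{M_0},\qquad g=e^Qk,
$$
is a frame of $f$, with $g$ analytic in $(x,s)$. After enlarging $N$, the form
$$
F^{-1}dF=\operatorname{Ad}_{y^{-M_0}}(g^{-1}dg)+M_0\,dy/y
$$
has coefficients that are holomorphic in $(x,s)$, apart from poles along $s=0$.

**Step 3: the pole is simple.** Put $\delta=1/N$, and let $\mathfrak n$ be the sum of the positive eigenspaces of $\operatorname{ad}M_0$. The components of $\operatorname{Ad}_{y^{-M_0}}(g^{-1}dg)$ in the other eigenspaces are $O(y^{\delta-1})$.

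By Lemma 3.1, the $\mathfrak p$-part of $F^{-1}dF$ is bounded by $C/y$ for real $x$. The projection $\mathfrak n\to\mathfrak p$ is injective, so the same bound holds for the $\mathfrak n$-component. The Laurent expansion now gives
$$
F^{-1}dF=\frac{E(x)\,dx+L(x)\,dy}{y}+O(y^{\delta-1}),\qquad E\in\mathfrak n,\quad L\in M_0+\mathfrak n .
$$

**Step 4: the residues.** The terms of order $y^{-2}$ in the Maurer–Cartan equation and in (2.1) give
$$
[L,E]=E,\qquad L+L^\top=[E,E^\top]+[L,L^\top]. \tag{5.1}
$$
We show that $L$ is normal, by an argument familiar from solvsolitons [L]. Pair the second equation with $[L,L^\top]$. The left side contributes zero, and we obtain
$$
0=|[L^\top,E]|^2-|[L,E]|^2+|[L,L^\top]|^2 .
$$
The first equation gives $\langle[L^\top,E],E\rangle=|E|^2$. By the Cauchy–Schwarz inequality, $|[L^\top,E]|\ge|E|=|[L,E]|$. Hence $[L,L^\top]=0$.

The normal matrix $L$ has the same real eigenvalues as $M_0$, so it is symmetric. Then $L-M_0$ is symmetric and nilpotent, so $L=M_0$. With $H=2M_0$, the equations (5.1) read
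$$[H,E]=2E,\qquad[E,E^\top]=H.$$

If $H=0$, then $E=0$, and vertical segments have images of finite length. This contradicts Lemma 3.2. So each $E(x)$ is normalized. By (KS), the normalized elements form finitely many $K$-orbits. Hence $E(x)=\operatorname{Ad}_{k_1(x)}E(x_0)$, with $k_1(x)\in K$ analytic. The frame $Fk_1$ has a pole of type $E(x_0)$. ∎

### 5.2. Generic walls and finite singularities

Call $\mathcal O$ *minimal* if $X_-$ is a highest weight vector of $\mathfrak p^{\mathbb C}$ for some Borel subalgebra of $\mathfrak k^{\mathbb C}$. For irreducible $G/K$, the module $\mathfrak p^{\mathbb C}$ is irreducible, except in the Hermitian case, when it has two inequivalent summands. By (KS), there is then at most one minimal orbit, or at most two in the Hermitian case.

**Corollary 5.2.** *Fix $\hat\Phi$. For a residual set of $\gamma\in\mathcal U^{\mathbb C}$, every wall of $\gamma\hat\Phi$ has minimal type.*

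*Proof.* The map $(\gamma,z)\mapsto\gamma\hat\Phi(z)$ is a submersion, and all the groups involved are separable. By parametric transversality [AR], for a residual set of $\gamma$ the map $\gamma\hat\Phi$ is transverse to every $\mathcal P_{\mathcal O}$. A cell containing the image of a wall then has codimension one.

By Lemma 2.1, this forces $\mathfrak p_{\le-2}=\mathbb CX_-$. This line is stable under the parabolic subalgebra of $\mathfrak k^{\mathbb C}$ formed by the non-positive $h$-weights. So $X_-$ is a highest weight vector. ∎

Now let $G/K$ be Hermitian, with complex structure $\operatorname{ad}Z$, where $Z\in\mathfrak k$ is fixed by $K$. Define the Sym–Bobenko map
$$
\mathcal S=\operatorname{Ad}_FZ-\partial_t\hat F\,\hat F^{-1}\big|_{t=0}.
$$
For $SU_{1,1}$ this is, up to scale, the CMC surface of [B].

**Corollary 5.3.** *Along a wall as in Theorem 5.1, $\mathcal S$ extends real analytically if the totally geodesic plane $x+iy\mapsto e^{xE}y^{H/2}\cdot o$ is holomorphic. Otherwise $|\mathcal S|\to\infty$ at the wall.*

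*Proof.* Substituting $\hat F=\hat F_\omega\hat S$ gives
$$\mathcal S=\operatorname{Ad}_{F_\omega}\operatorname{Ad}_{y^{H/2}}(Z-\kappa)+\text{(real analytic terms)}.$$
The element $Z-\kappa$ commutes with $H$ exactly when $[Z,p_2]=-p_1$, that is, when the plane is holomorphic. Otherwise, being fixed by $\sigma$, it has a non-zero component of negative $H$-weight. ∎

## 6. Prescribing the curve at infinity: a reflection principle

Let $E$ be normalized, and let $\mathfrak g_{\le1}$ be the sum of the spaces of $H$-weight at most $1$. Let $g_0:J\to G$ be real analytic, with
$$
g_0^{-1}g_0'\in E+\mathfrak g_{\le1}. \tag{6.1}
$$
Put $F_0=g_0(x)y^{H/2}$ and $f_0=F_0\cdot o$. By (4.3), every $f_u$ is asymptotic to such a map, with $g_0=\Phi_\omega|_J$.

For example, in the upper half-space model of real hyperbolic space, each analytic immersed boundary curve $\gamma$ gives $f_0=(\gamma(x),y|\gamma'(x)|)$. This is the setting of the boundary problem of Li and Tam [LT].

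**Theorem 6.1.** *Let $f$ be harmonic on the upper half of a neighbourhood of $J$. Suppose that $d=\operatorname{dist}(f,f_0)$ tends to zero, locally uniformly, as $y\to0$. Then near each point of $J$ we have $f=f_u$ for some Björling data $u$. In particular, $f$ has a holomorphic extended frame which continues across $J$, and $f$ has the form (1.1).*

*If no non-zero element of $\mathfrak p$ commutes with the triple $(E,H,E^\top)$, it suffices to assume that $d$ is bounded.*

The last condition holds for all orbits when $G/K$ has rank one, and for the principal orbits of split groups.

*Proof.* By Proposition 4.2, it suffices to find a frame with a pole. We work near $0\in J$.

**Step 1: a rate of convergence.** By (6.1),
$$
F_0^{-1}dF_0=\frac{(E+\varepsilon)\,dx+\frac12H\,dy}{y},
$$
where $\varepsilon$ is a polynomial in $\sqrt y$ without constant term, with coefficients analytic in $x$. For $\varepsilon=0$ this is a frame of a totally geodesic plane. So the Euclidean tension field of $f_0$ is bounded by $Cy^{-3/2}$.

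The distance function of $G/K$ is convex, so $\Delta d\ge-Cy^{-3/2}$ as a distribution [SY]. Hence $d-4Cy^{1/2}$ is subharmonic on a half-disc. It is bounded, and it vanishes on the diameter. Comparison with harmonic measure gives $d\le C'y^{1/2}$ on a smaller half-disc.

**Step 2: the equation.** Write $f=F_0e^v\cdot o$, with $v\in\mathfrak p$ and $|v|=d$. Put $\partial v=(y\partial_xv,y\partial_yv)$. Equation (2.1) takes the form
$$
\mathcal Lv=\mathcal R(v,\partial v,\varepsilon,y\partial_x\varepsilon). \tag{6.2}
$$
The function $\mathcal R$ is holomorphic for small $v$ and polynomial in its other arguments. It vanishes at the origin, as does its derivative in $(v,\partial v)$. The operator $\mathcal L$ is the Jacobi operator of the totally geodesic plane, for the hyperbolic metric $|dz|^2/y^2$. Thus $-\mathcal L=\nabla^*\nabla+\mathcal K$, with a metric connection $\nabla$ and $\mathcal K\ge0$.

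Fix $\beta\in(0,1)$. Let $\mathcal X^m=y^{1/2}C^{m,\beta}$, where the Hölder spaces of $\mathfrak p^{\mathbb C}$-valued functions on the upper half-plane are defined by the hyperbolic metric.

We claim that $\mathcal L:\mathcal X^2\to\mathcal X^0$ is invertible. We have $y^2\Delta y^{1/2}=-\frac14y^{1/2}$. By Kato's inequality, solutions on bounded domains with zero boundary values therefore satisfy
$$|V|\le4y^{1/2}\sup\big(y^{-1/2}|\mathcal LV|\big).$$
Exhaustion and Schauder estimates give surjectivity. If $V\in\mathcal X^2$ and $\mathcal LV=0$, then $|V|$ is subharmonic and at most $Cy^{1/2}$. So $V=0$ by the Phragmén–Lindelöf principle.

Near $0$, the map $f$ takes hyperbolic unit balls into balls of uniformly bounded radius. Cheng's gradient estimate [Ch] then bounds $df$ in the hyperbolic metric, so $\partial v$ is bounded. Interior $L^p$ and Schauder estimates for (6.2), together with Step 1, show that $v$ has finite $\mathcal X^2$-norm on a half-disc.

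Now rescale by $z\mapsto rz$. This preserves the form of (6.2). On the unit half-disc, the weighted norms of $v$ and $\varepsilon$ become at most $Cr^{1/2}$. For $\varepsilon$, this also holds for complex $x$.

**Step 3: analyticity in $x$.** We use the parameter trick of Angenent [A]. Take a cut-off function $\eta$, supported in $|z|<1$ and equal to $1$ on $|z|\le\frac12$. Then $V=\eta v$ satisfies
$$
\mathcal LV=\eta\,\mathcal R(V,\partial V,\varepsilon,y\partial_x\varepsilon)+q,
$$
where $q$ vanishes on $|z|\le\frac12$ and $\|q\|_{\mathcal X^0}\le Cr^{1/2}$.

Take a second cut-off function $\chi$, supported in $|z|<\frac14$ and equal to $1$ near $0$. For small real $\zeta$, put $V_\zeta(x,y)=V(x+\zeta\chi(x,y),y)$. This function satisfies the equation
$$\mathcal L_\zeta V_\zeta=\eta\,\mathcal R_\zeta(V_\zeta)+q$$
obtained by the substitutions
$$
x\mapsto x+\zeta\chi,\qquad\partial_x\mapsto\frac{\partial_x}{1+\zeta\chi_x},\qquad\partial_y\mapsto\partial_y-\frac{\zeta\chi_y\,\partial_x}{1+\zeta\chi_x}.
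$$
These substitutions make sense for small complex $\zeta$. The resulting maps $\mathcal L_\zeta$ and $\eta\mathcal R_\zeta$ are holomorphic in $\zeta$, and $\|\mathcal L_\zeta-\mathcal L\|\le C|\zeta|$. For small $r$ and $|\zeta|$, the map
$$
W\longmapsto\mathcal L^{-1}\big((\mathcal L-\mathcal L_\zeta)W+\eta\,\mathcal R_\zeta(W)+q\big)
$$
is therefore a contraction of a fixed small ball in $\mathcal X^2$. Its fixed point is holomorphic in $\zeta$. For real $\zeta$ we have $\|V_\zeta\|_{\mathcal X^2}\le Cr^{1/2}$, so this fixed point is $V_\zeta$.

Near the origin, $V_\zeta(x,y)=v(x+\zeta,y)$. Hence $v$ and $\partial v$ are $O(y^{1/2})$ in the holomorphic sense of Section 4.1. So the frame $F_0e^v$ satisfies (4.2) with $\delta=\frac12$.

**Step 4: bounded distance.** Assume the last hypothesis of the theorem. Suppose that $d$ is bounded, but that $d(z_m)\ge c>0$ along a sequence $z_m=x_m+iy_m$ tending to a point of $J$.

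Precompose $f$ and $f_0$ with $z\mapsto x_m+y_mz$, and translate them by $F_0(z_m)^{-1}$. The rescaled maps $f_0$ converge to the totally geodesic plane $f_\rho=e^{xE}y^{H/2}\cdot o$. By Cheng's estimate, a subsequence of the rescaled maps $f$ converges to a harmonic map $f_\infty\ne f_\rho$ of the half-plane, at bounded distance from $f_\rho$.

Since $f_\rho$ is equivariant, repeating this procedure lets us assume that the distance attains its positive maximum. The distance is subharmonic, so it is constant. In the second variation formula for distance, the curvature terms must then vanish.

Thus, at $z=i$, the unit vector $\nu\in\mathfrak p$ pointing from $o$ to $f_\infty(i)$ satisfies $[\nu,p_1]=[\nu,p_2]=0$. This contradicts the hypothesis. So $d\to0$, and Steps 1–3 apply. ∎
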